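\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}
\def\gg{\mathfrak{g}}
\def\gk{\mathfrak{k}}
\def\gp{\mathfrak{p}}
\def\ve{\varepsilon}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\bN{\mathbb{N}}
\def\bZ{\mathbb{Z}}
\def\bC{\mathbb{C}}
\def\SU{\mathrm{SU}}
\def\SO{\mathrm{SO}}
\def\Sp{\mathrm{Sp}}
\def\Spin{\mathrm{Spin}}
\def\U{\mathrm{U}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}

\begin{document}

\title[The Whole Spectrum of the Dirac Operator]{The Whole Spectrum of the Dirac Operator on Compact Spin Symmetric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain a closed formula for all the eigenvalues of the Dirac operator, with their multiplicities, on every simply connected irreducible compact spin symmetric space $G/K$. It comes from an extension of the Cartan--Helgason theorem to arbitrary homogeneous vector bundles, which also gives the spectrum of the Hodge Laplacian. The proof rests on an analogue of Cauchy's determinant for every symmetric pair.
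\end{abstract}

\maketitle

\section{Introduction}
Parthasarathy's formula \cite{Par} turns the computation of the Dirac spectrum of a compact symmetric space $G/K$ into a branching problem from $G$ to $K$. This problem has been treated one family at a time. Apart from Lie groups, the complete results concern spaces of rank one and a few spaces of rank two, cf.~Chapter~2 of \cite{Gin}. For this reason J.-L.~Milhorat looked for the first eigenvalue alone. He found it in \cite{Mil05,Mil06} when $G$ and $K$ have the same rank, and in \cite{Mil19} for the outer spaces. Our purpose is to give all the eigenvalues and all the multiplicities, in any rank, by a single formula.

Let $G/K$ be an $n$-dimensional simply connected irreducible symmetric space of compact type and of rank $r$, with the metric given by minus the Killing form. Here $G$ is simply connected and $K$ is the fixed group of an involution $\sigma$. Let $T$ be a maximal torus of $K$. Its centralizer is a maximal torus of $G$, of dimension $\dim T+d$. We denote by $P$ its weight lattice, by $W_G$ and $W_K$ the Weyl groups, by $\delta_G$ the half-sum of the positive roots, and by $\Lambda'$ the restriction to $T$ of $\Lambda\in P$. Weyl's dimension polynomial is
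$$\pi(\Lambda)=\prod_{\alpha>0}\frac{\langle\Lambda,\alpha\rangle}{\langle\delta_G,\alpha\rangle}\,.$$
Let $\pm\beta_1,\dots,\pm\beta_N$ be the non-zero weights of the isotropy representation, with multiplicities, so that $n=2N+d$.

Let $R$ be the system of roots fixed by $\sigma$. Such a root is compact or noncompact according as $\sigma$ acts on its root space by $1$ or $-1$. We choose in $R$ a set $\Gamma$ of noncompact roots and $l$ pairs of roots $(x_j,y_j)$. As a rule, $l=0$ and $\Gamma$ is any maximal set of strongly orthogonal noncompact roots. There are three exceptions.
\begin{itemize}
\item $\SO_{2p+2q+1}/\SO_{2p}\times\SO_{2q+1}$, with coordinates $\ve_1,\dots,\ve_p,\ve'_1,\dots,\ve'_q$. The pairs are $(\ve_j,\ve'_j)$, $j\le\min(p,q)$. If $p\le q$ then $\Gamma=\emptyset$, otherwise $\Gamma=\{\ve_{q+1}\}$.
\item $\Sp_m/\U_m$. The pairs are $(\ve_{2j-1}+\ve_{2j},\,\ve_{2j-1}-\ve_{2j})$, $j\le m/2$. If $m$ is even then $\Gamma=\emptyset$, otherwise $\Gamma=\{2\ve_m\}$.
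\item $\mathrm{F}_4/\Sp_1\Sp_3$, with noncompact roots $\pm\ve_0\pm\ve_i$ ($i=1,2,3$) and $\pm\ve_0\pm\ve_1\pm\ve_2\pm\ve_3$. The pairs are $(\ve_0+\ve_1,\ve_2+\ve_3)$ and $(\ve_0-\ve_1,\ve_2-\ve_3)$, and $\Gamma=\emptyset$.
\end{itemize}
Let $M$ be the system of the roots of $R$ orthogonal to all the chosen ones, $W_M$ its Weyl group and $\delta_M$ the half-sum of a positive system of $M$. With $\bN=\{0,1,2,\dots\}$, consider the simplicial lattice cone
\begin{equation}\label{cone}
\cC=\Big\{\delta_M+\sum_{\gamma\in\Gamma}\big(a_\gamma+\tfrac12\big)\gamma
+\sum_{j=1}^{l}\Big(\big(b_j+2c_j+\tfrac32\big)x_j+\big(b_j+\tfrac12\big)y_j\Big)\Big\}\,,
\end{equation}
where $a_\gamma,b_j,c_j$ run through $\bN$. For the Grassmannians of $\bC^{m}$ with $m$ odd, $a_\gamma+\frac12$ is to be replaced by $a_\gamma$. Finally, let $\kappa$ be the positive integer given in Table~\ref{table}.

\begin{theo}\label{dirac}
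Assume that $G/K$ is spin, and let $\cD$ be its Dirac operator. For every real number $\tau$,
\begin{equation}\label{main}
\dim\ker(\cD^2-\tau)=\frac{2^{[d/2]}}{\kappa}\,\Big|\sum_{\eta}\sum_{\Lambda}\pi(\Lambda)\Big|\,.
\end{equation}
Here $\eta$ runs through the $2^N$ vectors $\frac12(\pm\beta_1\pm\dots\pm\beta_N)$, with repetitions, and $\Lambda$ runs through the elements of $P$ such that
$$\Lambda'\in\cC+\eta\qquad\text{and}\qquad \|\Lambda\|^2-\|\delta_G\|^2+n/16=\tau\,.$$
\end{theo}

The spectrum of $\cD$ is symmetric, so each of $\pm\sqrt\tau$ has half this multiplicity. The cone does not depend on the bundle, and the spin condition plays no role in the general statement. Write $V_\lambda$ for the irreducible $G$-module of highest weight $\lambda$, and $E[\eta]$ for the weight spaces of a $K$-module $E$.

\begin{theo}\label{branch}
For every finite-dimensional complex $K$-module $E$ and every dominant $\lambda\in P$,
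\begin{equation}\label{br}
\dim\Hom_K(V_\lambda,E)=\pm\frac1\kappa\sum_{w\in W_G}\sgn(w)\sum_{\nu\in\cC}\dim E\big[(w(\lambda+\delta_G))'-\nu\big]\,,
\end{equation}
with a sign independent of $\lambda$ and $E$. The multiplicity of $\tau$ as an eigenvalue of the Casimir operator on the sections of $G\times_KE$ is
\begin{equation}\label{cas}
\pm\frac1\kappa\sum_{\eta}\dim E[\eta]\sum_{\substack{\Lambda\in P,\ \Lambda'\in\cC+\eta\\ \|\Lambda\|^2-\|\delta_G\|^2=\tau}}\pi(\Lambda)\,,
\end{equation}
with the same sign.
\end{theo}

When $E$ is an exterior power of the isotropy representation, (\ref{cas}) is the spectrum of the Hodge Laplacian on forms of the corresponding degree, cf.~\cite{IT}.

\begin{remark}
For a given $\eta$, the weights $\Lambda$ with $\Lambda'\in\cC+\eta$ depend on $|\Gamma|+2l+d=r$ integers. This number cannot be lowered, since the spherical weights already form a free monoid of rank $r$. Kostant's general multiplicity formula (Theorem~9.20 in \cite{Kna}) has, in place of $\cC$, the partition function of all the $\beta_i$. For $\mathrm{E}_8/\Spin_{16}$ it thus needs $64$ summation indices, whereas $\cC$ needs $8$, along mutually orthogonal roots. This orthogonality splits the heat trace into partial theta series in one or two variables (Corollary~\ref{theta}). Like Kostant's formula, ours has terms of both signs: we do not obtain a cancellation-free rule.
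\end{remark}

\begin{remark}
The Cartan--Helgason theorem is the branching law for $E=\bC$. It was extended to line bundles in \cite{Schl}, to rank one in \cite{BO,Cam}, and to certain bundles on quaternionic symmetric spaces in \cite{WYZ}. For general $E$, Kostant \cite{Kos} describes the multiplicity space by linear equations in $E$, and Paradan \cite{Pdn} gives a sum indexed by the $K_{\bC}$-orbits of the flag variety. For a group manifold, (\ref{br}) is the Brauer--Klimyk rule. For Hermitian spaces a formula of the same kind can be drawn from Schmid's theorem \cite{Sch}.

Our main tool is the identity of Lemma~\ref{ident}. For classical root systems it amounts to Cauchy's determinant and Schur's Pfaffian, and in type $A$ it is a form of the denominator identity of $\mathfrak{gl}(p|q)$, cf.~\cite{KW,Gor}. The induction on residues imitates the use of Cayley transforms in the theory of discrete series characters, where products of systems $A_1$ and $B_2$ appear as Herb's two-structures \cite{Her}.
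\end{remark}

\begin{table}[ht]
\small
$$\begin{array}{|l|c|c|c|c|c|}
\hline
G/K&|\Gamma|&l&M&f&\kappa\\
\hline
\SU_{p+q}/\mathrm{S}(\U_p\times\U_q)&p&0&A_{q-p-1}&(q)_p&p!\\
\SO_{2p+2q}/\SO_{2p}\times\SO_{2q}&2p&0&D_{q-p}&(q)_p&2^{2p-1}p!\ (*)\\
\SO_{2m}/\U_m&k&0&A_1^k&m!/(2^kk!)&k!\\
\SO_{2p+2q+1}/\SO_{2p}\times\SO_{2q+1}&0&p&B_{q-p}&(q)_p&2^{p-1}p!\\
\quad\text{the same with }p>q&1&q&B_{p-q-1}&(p)_{q+1}&2^qq!\\
\Sp_m/\U_m&m-2k&k&\emptyset&m!/(2^kk!)&k!\\
\Sp_{p+q}/\Sp_p\times\Sp_q&p&0&A_1^p\times C_{q-p}&2^p(q)_p&p!\\
\mathrm{G}_2/\SO_4&2&0&\emptyset&2&2\\
\mathrm{F}_4/\Sp_1\Sp_3&0&2&\emptyset&6&4\\
\mathrm{F}_4/\Spin_9&1&0&B_3&8&1\\
\mathrm{E}_6/\SU_2\SU_6&4&0&\emptyset&30&48\\
\mathrm{E}_6/\U_1\Spin_{10}&2&0&A_3&40&2\\
\mathrm{E}_7/\SU_8&7&0&\emptyset&30&1344\\
\mathrm{E}_7/\SU_2\Spin_{12}&4&0&A_1^3&120&48\\
\mathrm{E}_7/\U_1\mathrm{E}_6&3&0&D_4&45&6\\
\mathrm{E}_8/\Spin_{16}&8&0&\emptyset&240&21504\\
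\mathrm{E}_8/\SU_2\mathrm{E}_7&4&0&D_4&630&48\\
\hline
\SU_m/\SO_m&k&0&\emptyset&1&|W_K|\\
\SU_{2m}/\Sp_m&0&0&A_1^m&1&m!\\
\SO_{2p+2q+2}/\SO_{2p+1}\times\SO_{2q+1}&2p&0&D_{q-p}&(q)_p&2^{2p+1}p!\ (*)\\
\mathrm{E}_6/\Sp_4&4&0&\emptyset&2&192\\
\mathrm{E}_6/\mathrm{F}_4&0&0&D_4&1&6\\
(K\times K)/K&0&0&\emptyset&1&|W_K|\\
\hline
\end{array}$$
\caption{Groups are named up to coverings. Here $p\le q$ unless otherwise stated, $k=[m/2]$ and $(q)_p=q!/(q-p)!$. The entries $(*)$ are halved when $p=q$. The integer $f$ comes from Lemma~\ref{cases}, and $\kappa=|W_K|/(2^lf\,|W_M|)$.}\label{table}
\end{table}

\section{Homogeneous Bundles on a Compact Symmetric Space}
We collect the standard facts needed below, cf.~\cite{Gin,Hel,Kna}. By the Peter--Weyl theorem, $V_\lambda$ occurs in the space of $L^2$ sections of $G\times_KE$ with multiplicity
$$m_E(\lambda)=\dim\Hom_K(V_\lambda,E)\,.$$
Its dimension is $\pi(\lambda+\delta_G)$, and the Casimir operator $\Omega$ acts on it by the scalar $\|\lambda+\delta_G\|^2-\|\delta_G\|^2$.

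Let $\gg=\gk\oplus\gp$ be the Cartan decomposition. The weight $0$ has multiplicity $d$ in $\gp_{\bC}$. If $G/K$ is spin, the spinor bundle is therefore $G\times_K\Sigma$, where $\Sigma$ has the character
\begin{equation}\label{spin}
\chi_\Sigma=2^{[d/2]}\prod_{i=1}^N\big(e^{\beta_i/2}+e^{-\beta_i/2}\big)\,.
\end{equation}
The scalar curvature is $n/2$, and Parthasarathy's formula reads
\begin{equation}\label{par}
\cD^2=\Omega+n/16\,.
\end{equation}

We identify the real span of the weights of $T$ with the $\sigma$-fixed subspace $V$ of $P\otimes\mathbb{R}$. Then $\Lambda\mapsto\Lambda'$ is the orthogonal projection on $V$. No root projects to $0$, so we may define the positive roots by a generic vector of $V$. Let $R_c$ and $R_n$ be the sets of compact and noncompact roots of $R$. Put
$$s(\alpha)=e^{\alpha/2}-e^{-\alpha/2}\,,\qquad
\Delta_c=\prod_{\alpha\in R_c^+}s(\alpha)\,,\qquad \Delta_n=\prod_{\alpha\in R_n^+}s(\alpha)\,.$$
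The positive roots outside $R$ come in pairs $\{\alpha,\sigma\alpha\}$. Each pair contributes the weight $\alpha'$ once to $\gk_{\bC}$ and once to $\gp_{\bC}$. Let $\Delta_0$ be the product of the $s(\alpha')$ over these pairs. The Weyl denominator of $K$ is then $\Delta_K=\Delta_c\Delta_0$, and that of $G$ restricts to $\Delta_K\Delta_n\Delta_0$.

Let $\chi_\lambda$ be the character of $V_\lambda$ restricted to $T$. Weyl's character and integration formulas give
\begin{gather}
\chi_\lambda\,\Delta_K\Delta_n\Delta_0=A_\lambda:=\sum_{w\in W_G}\sgn(w)\,e^{(w(\lambda+\delta_G))'}\,,\label{weyl}\\
|W_K|\,m_E(\lambda)=\CT\big(\chi_E\,\overline{\chi_\lambda}\;\overline{\Delta_K}\,\Delta_K\big)\,,\label{int}
\end{gather}
where $\overline{e^\mu}=e^{-\mu}$ and $\CT$ denotes the coefficient of $e^0$.

If $d=0$, then $R$ is the whole root system of $G$. In the last six lines of Table~\ref{table}, $R$ is successively: $A_1^k$ with all roots noncompact; $A_1^m$ with all roots compact; the system of $\SO_{2p+2q}/\SO_{2p}\times\SO_{2q}$; the system of $\SO_8/\SO_4\times\SO_4$; $D_4$ with all roots compact; and the empty system.

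\section{A Denominator Identity}
We are going to decompose $\Delta_c/\Delta_n$ into partial fractions. Call \emph{graded} a reduced root system $R\subset V$, not necessarily spanning $V$, with a partition $R=R_c\sqcup R_n$ stable under $-1$ and such that, whenever $\alpha$, $\beta$ and $\alpha+\beta$ are roots, an even number of them lie in $R_n$. The system $R$ of the introduction is graded. We define $\Delta_c$ and $\Delta_n$ as above, and regard
$$F_R=\Delta_c/\Delta_n$$
as a meromorphic function of $Z\in V_{\bC}$, with $e^\mu(Z)=\exp\langle\mu,Z\rangle$.

The Weyl group $W_c$ of $R_c$ preserves the partition. It acts on both $\Delta_c$ and $\Delta_c\Delta_n$ by the sign character. Hence $\Delta_n$ is invariant and $wF_R=\sgn(w)F_R$. We write
$$\Alt=\sum_{w\in W_c}\sgn(w)\,w\,.$$

In the next three lemmas $R$ is graded and \emph{simply laced}. For $\gamma\in R_n$, let $R^\gamma=R\cap\gamma^\perp$, with the induced grading and positive roots. Let $h$ be the Coxeter number of the component of $R$ containing $\gamma$, and set
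$$\varphi(\gamma)=\frac1{s(\gamma)}\quad\text{if $h$ is even,}\qquad
\varphi(\gamma)=\frac12\coth\frac\gamma2\quad\text{if $h$ is odd.}$$
The second case occurs only in type $A_{2k}$. The roots orthogonal to a given root in $A_m$, $D_m$, $E_6$, $E_7$, $E_8$ form the systems $A_{m-2}$, $A_1\times D_{m-2}$, $A_5$, $D_6$, $E_7$. So $\varphi$ is the same whether it is computed in $R$ or in $R^\gamma$.

\begin{lem}\label{res}
For $\gamma\in R_n$ one has $F_R=\pm\,\varphi(\gamma)\,F_{R^\gamma}\,Q$, where $Q$ is a rational function of the $e^\alpha$, $\alpha\in R$. This function is regular and equal to $1$ at the points where $e^\gamma=1$ and $e^\alpha\ne1$ for all roots $\alpha\neq\pm\gamma$.
\end{lem}
\begin{proof}
There are $4h-6$ roots not orthogonal to $\gamma$ (\cite{Bou}, Ch.~VI, \S1.11, Prop.~32). So there are $2h-4$ roots $\alpha$ with $\langle\alpha,\gamma^\vee\rangle=1$. They form $h-2$ pairs $\{\alpha,\gamma-\alpha\}$. As $\gamma$ is noncompact, each pair has exactly one compact member, say $\alpha$. Up to sign, the pair contributes to $F_R$ the factor
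$$\frac{s(\alpha)}{s(\alpha-\gamma)}=e^{\gamma/2}\,\frac{1-e^{-\alpha}}{1-e^{\gamma-\alpha}}\,.$$
Hence we may take
$$Q=\frac{e^{(h-2)\gamma/2}}{s(\gamma)\varphi(\gamma)}\,\prod_{\text{pairs}}\frac{1-e^{-\alpha}}{1-e^{\gamma-\alpha}}\,.$$
The first factor is $e^{(h-2)\gamma/2}$ if $h$ is even, and $2e^{(h-1)\gamma/2}/(1+e^\gamma)$ if $h$ is odd. In both cases it is a rational function of $e^\gamma$ with value $1$ at $e^\gamma=1$.
\end{proof}

A \emph{frame} is a maximal set of mutually orthogonal noncompact roots, each root being taken up to sign. The frames containing $\gamma$ correspond bijectively to the frames of $R^\gamma$.

\begin{lem}\label{trans}
The group $W_c$ is transitive on frames. If $R$ is irreducible and $R_n\neq\emptyset$, then $R_n$ and $R$ have the same span.
\end{lem}
\begin{proof}
We may suppose that $R$ is irreducible and $R_n\ne\emptyset$. Join two noncompact roots when they are not orthogonal, and let $S$ be a connected component of this graph. A noncompact root lies in $S$ or is orthogonal to it, so its reflection preserves the span of $S$. The reflection in a compact root $\alpha$ sends $\beta\in S$ to $\beta$ or to $\beta\pm\alpha$, which is noncompact and not orthogonal to $\beta$, so it preserves $S$. By irreducibility, $S$ has the same span as $R$. Hence $S=R_n$.

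If $\beta,\beta'\in R_n$ satisfy $\langle\beta',\beta^\vee\rangle=1$, then $\beta-\beta'$ is a compact root whose reflection exchanges them. So $W_c$ is transitive on $R_n$ up to sign, and two frames may be assumed to share a root $\gamma$. We conclude by induction, applied to $R^\gamma$.
\end{proof}

Let $\Gamma=\{\gamma_1,\dots,\gamma_k\}$ be a frame. By maximality, $M=R\cap\Gamma^\perp$ consists of compact roots. Let $\Delta_M$ be its Weyl denominator. By the residue of a function $g$ along $\gamma$ we mean the restriction of $\langle\gamma,Z\rangle\,g(Z)$ to $\gamma^\perp$. By Lemma~\ref{res}, the residue of $F_R$ along $\gamma\in R_n$ is $\pm F_{R^\gamma}$. So its iterated residue along $\gamma_1,\dots,\gamma_k$ is $\pm\Delta_M$. We define
$$t_\Gamma=\pm\,\Delta_M\prod_{\gamma\in\Gamma}\varphi(\gamma)\,,$$
the sign being chosen so that $t_\Gamma$ has the same iterated residue as $F_R$.

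This does not depend on the signs of the $\gamma_i$. It does not depend on their order either. Indeed the plane spanned by two orthogonal roots $\gamma,\gamma'$ contains no roots but $\pm\gamma,\pm\gamma'$. So $\langle\gamma,Z\rangle\langle\gamma',Z\rangle F_R$ is holomorphic at a generic point of $\gamma^\perp\cap\gamma'^\perp$, and the two residues commute. The same holds in each of the successive subsystems. It follows that, for an isometry $w$ preserving $R_c$ and $R_n$,
\begin{equation}\label{equiv}
wF_R=\omega F_R\ \ (\omega=\pm1)\quad\Longrightarrow\quad w\,t_\Gamma=\omega\,t_{w\Gamma}\,.
\end{equation}

\begin{lem}\label{ident}
For every simply laced graded root system,
$$F_R=\sum_{\Gamma}t_\Gamma\,,$$
the sum being taken over all frames.
\end{lem}
\begin{proof}
We argue by induction on $|R|$. Both sides are multiplicative over the components of $R$, and they agree if $R_n=\emptyset$ or $R=A_1$. So let $R$ be irreducible, with $R_n\neq\emptyset$ and $h>2$. Put $H=F_R-\sum t_\Gamma$, and let $\delta$ be the half-sum of $R^+$.

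We first show that $H$ is a finite sum of exponentials. The function $e^{-\delta}F_R$ is rational on the torus $\Hom(\bZ R,\bC^*)$. By repeated use of Lemma~\ref{res}, so is each $e^{-\delta}t_\Gamma$. The poles of $e^{-\delta}H$ can only lie on the hypersurfaces $e^\gamma=1$, $\gamma\in R_n$. Fix such a $\gamma$. The terms $t_\Gamma$ with $\gamma\notin\Gamma$ are regular at the generic points of $e^\gamma=1$. By the induction hypothesis and the definition of the signs,
$$\sum_{\Gamma\ni\gamma}t_\Gamma=\pm\,\varphi(\gamma)F_{R^\gamma}\,,$$
with the sign of Lemma~\ref{res}. The difference between $F_R$ and this sum is $\pm\varphi(\gamma)F_{R^\gamma}(Q-1)$, which is regular at the generic points of every component of $e^\gamma=1$. So $e^{-\delta}H$ has no poles, and $H$ is a finite combination of exponentials $e^\mu$, $\mu\in\delta+\bZ R$.

Suppose that $H\neq0$. By (\ref{equiv}), $W_c$ acts on $H$ by the sign character. So one of its exponents $\mu$ is strictly dominant for $R_c^+$. It is also integral, hence $\langle\mu,\delta_c\rangle\geq\|\delta_c\|^2$, where $\delta_c$ is the half-sum of $R_c^+$. For a generic $Z_0\in V$ there is therefore a constant $C>0$ with
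\begin{equation}\label{grow}
|H(Z_0+t\delta_c)|\geq C\,e^{t\|\delta_c\|^2}\qquad\text{for large }t\,.
\end{equation}

We now estimate each term of $H$ on this ray. Since $h>2$, the proof of Lemma~\ref{res} provides, for each noncompact root, a compact root not orthogonal to it. So $\delta_c\neq0$, and $M\neq R_c$ for every frame. The numerator $\Delta_c$ is $O(e^{t\|\delta_c\|^2})$. Each factor of $\Delta_n$ stays away from $0$ for large $t$, and at least one is unbounded, because $\delta_c$ lies in the span of $R_n$ by Lemma~\ref{trans}. Thus $F_R=o(e^{t\|\delta_c\|^2})$. The $\varphi(\gamma)$ are bounded for large $t$, and $\Delta_M=o(e^{t\|\delta_c\|^2})$ because $M\ne R_c$. This contradicts (\ref{grow}).
\end{proof}

We return to the system $R$ of $G/K$ and to the data $\Gamma$, $(x_j,y_j)$, $M$ of the introduction. If $R$ has two root lengths, we set $\varphi(\gamma)=1/s(\gamma)$. The roots $\gamma$, $x_j$, $y_j$ are mutually orthogonal. The $y_j$ are compact, while $x_j$ and $x_j\pm y_j$ are noncompact roots. Put
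$$\psi(x,y)=\frac{s(y)}{s(x)\,s(x+y)\,s(x-y)}\,,\qquad
\Theta=\prod_{\gamma\in\Gamma}\varphi(\gamma)\prod_{j=1}^l\psi(x_j,y_j)\,.$$

\begin{lem}\label{cases}
With $f$ as in Table~\ref{table},
\begin{equation}\label{alt}
|W_c|\,F_R=\pm f\,\Alt(\Delta_M\Theta)\,.
\end{equation}
Moreover, for every noncompact $\alpha\in M$ there is a $\gamma\in\Gamma$, of the same length and with $\varphi(\gamma)=1/s(\gamma)$, such that $\alpha\pm\gamma\in R_c$.
\end{lem}
\begin{proof}
Since $\Alt F_R=|W_c|F_R$, it suffices to write $\pm F_R$ as a sum of $f$ terms of the form $\sgn(w)\,w(\Delta_M\Theta)$, $w\in W_c$. The last assertion is empty except in the second part of (b) and in (d) and (f) below, where it is evident.

(a) \emph{$R$ simply laced.} Then $\Gamma$ is a frame. Lemmas~\ref{trans} and \ref{ident} and the relation (\ref{equiv}) give the result, $f$ being the number of frames. For the complex Grassmannians the frames are the sets $\{\ve_i-\ve'_{\iota(i)}\}_{i\le p}$, where $\iota$ is injective. For the system of $\SO_{2p+2q}/\SO_{2p}\times\SO_{2q}$ they are the sets $\{\ve_i\pm\ve'_{\iota(i)}\}_{i\le p}$. For $\SO_{2m}/\U_m$ they consist of the $\ve_i+\ve_j$, where $\{i,j\}$ runs through a maximal family of disjoint pairs.

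In type $E$, counting the pairs $\gamma\in\Gamma$ gives $|\Gamma|\,f(R)=|R_n^+|\,f(R^\gamma)$. By the proof of Lemma~\ref{res}, $R^\gamma$ has $|R_n^+|-h+1$ positive noncompact roots, and this number determines its grading. In the order of the table one finds
$$\begin{array}{c|ccccccc}
|R_n^+|&20&16&35&32&27&64&56\\ \hline
R^\gamma&A_5&A_5&D_6&D_6&D_6&E_7&E_7\\
R^\gamma\cap R_c&A_2^2&A_4&D_3^2&A_5&D_5&A_7&E_6\\
f(R^\gamma)&6&5&6&15&5&30&45
\end{array}$$
which yields the stated values of $|\Gamma|$, $M$ and $f$.

If $R$ has two root lengths, the long roots and the short roots form two simply laced graded systems, and $F_R=F_{\mathrm{long}}F_{\mathrm{short}}$. In (b)--(f) we apply Lemma~\ref{ident} to both factors. All the Coxeter numbers involved are even. By (\ref{equiv}), the operators $\sgn(w)w$, $w\in W_c$, permute the resulting products. They do so transitively if one of the two systems has only one frame, which is the case except in (e).

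(b) $\SO_{2p+2q+1}/\SO_{2p}\times\SO_{2q+1}$. Here $F_{\mathrm{short}}=\pm\prod s(\ve'_j)/\prod s(\ve_i)$, and the long frames were described in (a). If $p\le q$ we get $(q)_p$ products, one of which is $\pm\Delta_M\Theta$. If $p>q$ we get $(p)_q$ products, one of which is $\pm\prod_{j\le q}\psi(\ve_j,\ve'_j)$ times $U(\ve_{q+1},\dots,\ve_p)$, where
\begin{equation}\label{vdm}
U(z_1,\dots,z_m)=\frac{\prod_{i<j}s(z_i+z_j)s(z_i-z_j)}{\prod_i s(z_i)}=\pm\det\big(s(z_i)^{2j-3}\big)_{1\le i,j\le m}\,.
\end{equation}
The last equality is Vandermonde's, since $s(z+z')s(z-z')=s(z)^2-s(z')^2$. Expand the determinant along its first column. The first term is, up to sign, $1/s(z_1)$ times the Weyl denominator of $B_{m-1}$ in $z_2,\dots,z_m$. The $m-1$ others are its images under operators $\sgn(w)w$, with $w$ a permutation of the $z_i$. So $f=(p)_q\,(p-q)$.

(c) $\Sp_m/\U_m$. Here $F_{\mathrm{long}}=\pm\prod1/s(2\ve_i)$, and the short system is that of $\SO_{2m}/\U_m$. We get $m!/(2^kk!)$ products, one of which is $\pm\Theta$.

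(d) $\Sp_{p+q}/\Sp_p\times\Sp_q$. Up to $W_c$ and signs, $\Gamma=\{\ve_i-\ve'_i\}_{i\le p}$. The long roots are compact, and the short system is that of $\SO_{2p+2q}/\SO_{2p}\times\SO_{2q}$. One of the $(q)_p$ products is, up to sign, the Weyl denominator of $C_{q-p}$ times the product over $i\le p$ of
$$\frac{s(2\ve_i)\,s(2\ve'_i)}{s(\ve_i+\ve'_i)\,s(\ve_i-\ve'_i)}=\frac{s(\ve_i+\ve'_i)}{s(\ve_i-\ve'_i)}-\frac{s(\ve_i-\ve'_i)}{s(\ve_i+\ve'_i)}\,.$$
The reflection in $2\ve'_i$ exchanges the two fractions on the right, so $f=2^p(q)_p$.

(e) $\mathrm{F}_4/\Sp_1\Sp_3$. There are three short frames $\{\ve_0\pm\ve_i\}$. There are two long frames, formed by the $\ve_0\pm\ve_1\pm\ve_2\pm\ve_3$ with an even, respectively odd, number of minus signs. The signed permutations of $\ve_1,\ve_2,\ve_3$ are transitive on the six products. The product for $i=1$ and the even frame is $\pm\Theta$.

(f) $\mathrm{F}_4/\Spin_9$. Here $\Gamma=\{\gamma_1\}$. The long roots are compact. The short system has two frames, and one of them, $\{\gamma_1,\dots,\gamma_4\}$, contains $\gamma_1$. The long roots are the $\pm\gamma_i\pm\gamma_j$, so the corresponding product is $\pm U(\gamma_1,\dots,\gamma_4)$. Expanding (\ref{vdm}) gives $f=2\cdot4$.

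(g) $\mathrm{G}_2/\SO_4$. Up to sign the compact roots are $2\ve_1$, $2\ve_2$, and the noncompact ones are $\ve_1\pm\ve_2$, $\ve_1\pm3\ve_2$, where $\|\ve_1\|^2=3\|\ve_2\|^2$. Expanding the exponentials shows that
$$s(2\ve_1)s(2\ve_2)=s(\ve_1-\ve_2)s(\ve_1+3\ve_2)-s(\ve_1+\ve_2)s(\ve_1-3\ve_2)\,.$$
Therefore
$$\pm F_R=\frac1{s(\ve_1+\ve_2)s(\ve_1-3\ve_2)}-\frac1{s(\ve_1-\ve_2)s(\ve_1+3\ve_2)}\,,$$
and the reflection in $2\ve_2$ exchanges these two fractions.
\end{proof}

\section{Proof of the result}
We now pass from rational functions to formal series $\sum_{\mu\in V} c_\mu e^\mu$, with no condition on the support. These form a module over the ring of finite sums, compatibly with the action of $W_c$. Let
$$X=\sum_{\nu\in\cC}e^\nu\,.$$

\begin{lem}\label{formal}
As formal series,
$$|W_K|\,\Delta_n\Alt(X)=\pm\,\kappa\,|W_c|\,\Delta_c\,.$$
\end{lem}
\begin{proof}
Let $\mu$ be in the span of $M$, and let $r_\alpha$ be the reflection in $\alpha\in M$. We claim that
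$$\Alt(e^{r_\alpha\mu}\Theta)=-\Alt(e^\mu\Theta)\,.$$
If $\alpha$ is compact, then $r_\alpha$ lies in $W_c$ and fixes $\Theta$. Otherwise take $\gamma$ as in Lemma~\ref{cases}. Then $r_\alpha r_\gamma=r_{\alpha+\gamma}r_{\alpha-\gamma}$ is an even element of $W_c$ which sends $e^\mu\Theta$ to $-e^{r_\alpha\mu}\Theta$. This proves the claim. By Weyl's denominator formula for $M$, the relation (\ref{alt}) becomes
\begin{equation}\label{rat}
|W_c|\,\Delta_c=\pm f\,|W_M|\,\Alt\big(\Delta_n\,e^{\delta_M}\Theta\big)\,.
\end{equation}

For a Grassmannian of $\bC^{p+q}$ with $p+q$ odd, $\varphi(\gamma)=\frac12-(1-e^\gamma)^{-1}$. We may drop the constants $\frac12$ in (\ref{rat}), and we redefine $\varphi$ and $\Theta$ accordingly. Indeed, number the coordinates so that $\Gamma$ consists, up to signs, of the $\ve_i-\ve'_i$, $i\le p$. As $q-p$ is odd, the coordinate of $\delta_M$ on some $\ve'_j$, $j>p$, vanishes. A term of the expanded product in which $\varphi(\pm(\ve_i-\ve'_i))$ is replaced by $\frac12$ is fixed by the reflection in $\ve'_i-\ve'_j$. So it is killed by $\Alt$.

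By (\ref{cone}), $X=e^{\delta_M}\prod_\gamma X_\gamma\prod_jY_j$, where the factors are supported in mutually orthogonal subspaces. Here $X_\gamma$ is the expansion of $-\varphi(\gamma)$ in increasing powers of $e^\gamma$, and $Y_j$ is the expansion in increasing powers of $e^{x}$ of
$$\frac{e^{(3x+y)/2}}{(1-e^{2x})(1-e^{x+y})}\,,\qquad (x,y)=(x_j,y_j)\,.$$
The series $r_yY_j$ is also a power series in $e^{x/2}$, with coefficients in $\bZ[e^{\pm y/2}]$. In that ring,
$$Y_j-r_yY_j=\frac{e^{3x/2}\,s(y)\,(1+e^x)}{(1-e^{2x})(1-e^{x+y})(1-e^{x-y})}=-\psi(x,y)\,.$$
The denominators of $\Theta$ come from distinct noncompact roots, so they are cleared by $\Delta_n$. We obtain an equality of finite sums,
$$\Delta_n\prod_{j=1}^l(1-r_{y_j})\,X=\pm\,\Delta_n\,e^{\delta_M}\Theta\,.$$
Apply $\Alt$. As $\Delta_n$ is invariant and $r_{y_j}\in W_c$, the left side gives $2^l\Delta_n\Alt(X)$. The result follows from (\ref{rat}) and $\kappa=|W_K|/(2^lf|W_M|)$.
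\end{proof}

\begin{proof}[Proof of Theorem~\ref{branch}]
In (\ref{int}), write the last factor as $\Delta_K=\Delta_0\Delta_c$, and substitute for $\Delta_c$ its value from Lemma~\ref{formal}. Only one factor is an infinite series, so the factors may be regrouped. Since $\overline{\Delta_n\Delta_0}=(-1)^N\Delta_n\Delta_0$, the formula (\ref{weyl}) gives
$$\kappa\,|W_c|\,m_E(\lambda)=\pm\CT\big(\chi_E\,\overline{\chi_\lambda}\;\overline{\Delta_K}\,\Delta_0\Delta_n\Alt(X)\big)
=\pm\CT\big(\chi_E\,\overline{A_\lambda}\,\Alt(X)\big)\,.$$
The signs depend on neither $\lambda$ nor $E$.

The group $W_c$ is generated by reflections in roots of $G$ which lie in $V$ and are also roots of $K$. So it fixes $\chi_E$ and commutes with the projection on $V$, and it acts on $A_\lambda$ by the sign character. The $|W_c|$ terms of $\Alt(X)$ therefore contribute equally, and
$$\kappa\,m_E(\lambda)=\pm\CT\big(\chi_E\,\overline{A_\lambda}\,X\big)\,.$$
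This is (\ref{br}).

Now multiply (\ref{br}) by $\dim V_\lambda=\pi(\lambda+\delta_G)$, and sum over the finitely many $\lambda$ with $\|\lambda+\delta_G\|^2-\|\delta_G\|^2=\tau$. The map $(w,\lambda)\mapsto\Lambda=w(\lambda+\delta_G)$ is a bijection onto the regular elements of $P$ of this norm, and $\pi(\Lambda)=\sgn(w)\dim V_\lambda$. The singular elements may be added, as $\pi$ vanishes on them. This gives (\ref{cas}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dirac}]
Take $E=\Sigma$ in (\ref{cas}), and use (\ref{spin}) and (\ref{par}).
\end{proof}

By a \emph{partial theta series} in $k$ variables we mean a series $\sum_{a\in\bN^k}g(a)\,e^{-tq(a+a_0)}$, where $g$ is a monomial, $q$ a positive definite quadratic form and $a_0\in\mathbb{R}^k$.

\begin{cor}\label{theta}
The heat trace of $\cD^2$, and that of $\Omega$ on any homogeneous bundle, is a finite linear combination of products of an exponential $e^{-ct}$, of $r-2l$ partial theta series in one variable, and of $l$ partial theta series in two variables.
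\end{cor}
\begin{proof}
Let $L=P\cap V^\perp$, a lattice of rank $d$. The generators $\gamma$, $x_j+y_j$, $2x_j$ of $\cC$ lie in $P\cap V$. So for each $\eta$ the set $\{\Lambda\in P\,;\,\Lambda'\in\cC+\eta\}$ is empty or is a translate of
$$L+\sum_\gamma\bN\gamma+\sum_j\big(\bN(x_j+y_j)+2\bN x_j\big)\,.$$
The scalar product is rational on $L$, so $L$ has a sublattice of finite index with an orthogonal basis. Split $L$ into cosets of this sublattice, and each coordinate line into two half-lines. On each piece, $\|\Lambda\|^2$ is a constant plus a sum over mutually orthogonal blocks, $r-2l$ of dimension one and $l$ of dimension two. It remains to expand $\pi$ into monomials in (\ref{cas}).
\end{proof}

\section{Examples}
If $d=0$, the formula (\ref{br}) with $\lambda=0$ and $E=\bC$ shows that $\cC$ meets $W_G\delta_G$. Hence $\cC\subset P$, and the condition $\Lambda\in P$ in (\ref{main}) is automatic.

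\subsection{Complex Grassmannians}
Consider the $p$-planes of $\bC^m$, where $m=p+q$ is even and $p\le q$. Take $a\in(\bN+\frac12)^p$ and a $p\times q$ matrix with entries $\pm\frac12$. Let $u_i$ be its row sums and $v_j$ its column sums, and define $\Lambda\in\mathbb{R}^m$ by
\begin{gather*}
\Lambda_i=a_i+u_i\,,\qquad \Lambda_{p+i}=-a_i-v_i\qquad(1\le i\le p)\,,\\
\Lambda_{p+j}=\tfrac{m+1}2-j-v_j\qquad(p<j\le q)\,.
\end{gather*}
Summing over all these vectors and matrices, one has
$$\Tr e^{-t\cD^2}=\pm\frac1{p!}\sum\ \prod_{i<j}\frac{\Lambda_i-\Lambda_j}{j-i}\,
\exp\Big(-\frac t{2m}\Big(\sum_{i=1}^m\Lambda_i^2-\frac{p^3+q^3-m}{12}\Big)\Big)\,.$$
For $p=q=1$ this gives the eigenvalues $k^2/2$, $k\ge1$, with multiplicity $4k$, as it should for the $2$-sphere of scalar curvature $1$.

\subsection{The space $\mathrm{E}_8/\Spin_{16}$}
The noncompact roots are the vectors $\frac12(\pm1,\dots,\pm1)$ of $\mathbb{R}^8$ with an even number of minus signs. For $2\gamma_1,\dots,2\gamma_8$ one may take the rows of Sylvester's Hadamard matrix. Lemma~\ref{ident} writes a quotient of $56$ hyperbolic sines by $64$ others as a sum of $240$ terms $\pm1/\prod_{\gamma\in\Gamma}s(\gamma)$. With the standard scalar product of $\mathbb{R}^8$,
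$$\Tr e^{-t\cD^2}=\pm\frac1{21504}\sum_\eta\sum_{a\in(\bN+\frac12)^8}\pi(\Lambda)\,e^{-t(\Lambda\cdot\Lambda-140)/60}\,,\qquad\Lambda=\eta+\sum_{i=1}^8a_i\gamma_i\,.$$

\subsection{A check on $\mathrm{G}_2/\SO_4$}
Write $\Lambda=u\ve_1+v\ve_2$, in the coordinates of case (g) of Lemma~\ref{cases}. Then $\pi(\Lambda)=uv(u^2-v^2)(9u^2-v^2)/1920$ and $\tau=(3u^2+v^2-4)/48$. The cone is defined by $3u+v\in4\bN+2$ and $u-v\in4\bN+2$. The sixteen vectors $\eta$ are $(\pm2,0)$, $(\pm1,\pm1)$, $(\pm1,\pm3)$, $(0,\pm2)$, $(0,\pm4)$, and twice $(0,0)$.

For $\tau=3/2$ the contributing weights are $(5,1)$, $(5,-1)$, $(3,-7)$ and $(2,-8)$. They occur for $8$, $8$, $6$ and $2$ vectors $\eta$, and $\pi$ takes on them the values $14$, $-14$, $14$, $-14$. So (\ref{main}) gives the multiplicity $14\cdot4/2=28$. This is correct, since the adjoint representation has exactly two components in common with $\Sigma$, namely $\gp_{\bC}$ and one simple ideal of $\gk_{\bC}$.

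\end{document}
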